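# Multiplicative invariants: the semigroup algebra problem and the Cohen–Macaulay problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a lattice $L$. We determine, over every field $k$, when the invariant ring $k[L]^G$ is a semigroup algebra. In particular, the converse of Farkas' theorem, asked about by Lorenz, is true over $\mathbb Z$ and false over every field containing a root of unity other than $1$. We also compute the depth of $k[L]^G$ in every characteristic from the topology of $(L\otimes\mathbb R)/G$. We deduce that $\mathbb Z[L]^G$ is Cohen–Macaulay if and only if $G$ is generated by bireflections. Both problems are solved, more generally, for finite groups acting on normal affine monoids.

## 1. Introduction

Throughout, $L$ is a lattice of rank $n$, $V=L\otimes\mathbb R$, and $G\le \mathrm{GL}(L)$ is a finite group. We fix a $G$-invariant rational inner product on $V$. We also fix a $G$-stable rational polyhedral cone $C\subseteq V$ of dimension $n$ and put $M=C\cap L$. Every normal affine monoid with a finite group of automorphisms has this form.

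The group $G$ permutes the basis $\{x^m: m\in M\}$ of $k[M]$. The orbit sums form a basis of the invariants, so $k[M]^G=k\otimes\mathbb Z[M]^G$. The main case is $C=V$, which gives the *multiplicative invariants* $k[L]^G$. The case $M=\mathbb N^n$ gives the polynomial invariants of permutation groups.

An element $g\in G$ is a *reflection* if $\operatorname{rank}(g-1)=1$, and a *bireflection* if $\operatorname{rank}(g-1)\le2$. We call a $k$-algebra a *semigroup algebra* if it is isomorphic to $k[M']$ for some monoid $M'$. The isomorphism need not respect monomials.

### 1.1 The semigroup algebra problem

**Previous results.** If $G$ is generated by reflections, then $k[L]^G$ is a semigroup algebra. This is due to Farkas [Fa] and was made explicit by Lorenz [L1], [L2, Theorem 6.1.1]. Crowley, Gong and Simpson [CGS] extended it to all $M$.

Lorenz [L1] asked for a characterization of all actions whose invariants are semigroup algebras, as an analogue of the Shephard–Todd–Chevalley theorem. He asked in particular whether they all come from reflection groups, and he suggested actions on monoids as the proper setting. He excluded the groups that act fixed point freely on $L/L^G$ when this lattice has rank at least $2$. Reichstein [Re] proved the related fact that $k[L]^G$ has a finite SAGBI basis exactly for reflection groups.

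**New results.** Let $W\trianglelefteq G$ be the subgroup generated by all reflections. Put $L^*=\operatorname{Hom}(L,\mathbb Z)$ and
$$Q^\vee=\sum_{s\in G\text{ a reflection}}\ker(1+s: L^*\to L^*).$$

**Theorem 1.** *Let $k$ be any field. Then $k[L]^G$ is a semigroup algebra if and only if both of the following hold.*

* **(a)** *$G/W$ is abelian, and $k^\times$ contains an element whose order is the exponent of $G/W$.*
* **(b)** *$G$ acts trivially on $L^*/Q^\vee$.*

For general $M$, choose a closed chamber $V_+$ of $W$, with $V_+=V$ if $W=1$. Let $D$ be its stabilizer in $G$, so that $G=W\rtimes D$. Put $M_+=M\cap V_+$. Let $\nu_1,\dots,\nu_r\in L^*$ be the primitive inner normals of the facets of $C\cap V_+$. The group $D$ permutes them, so the map $\nu=(\nu_i):L\to\mathbb Z^r$ is $D$-equivariant. For a $D$-module $X$, write
$$X^\circ=\Big\{\xi\in X:\sum_{d\in D}d\xi=0\Big\}.$$

**Theorem 2.** *Let $k$ be any field. Then $k[M]^G$ is a semigroup algebra if and only if* (a) *holds and*

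* **(b′)** *$\nu$ restricts to a bijection $L^\circ\to(\mathbb Z^r)^\circ$.*

**Corollary 3.**

1. *$\mathbb Z[M]^G$ is a semigroup algebra over $\mathbb Z$ if and only if $G$ is generated by reflections.*
2. *Let $k$ be a field. The implication "if $k[L]^G$ is a semigroup algebra, then $G$ is generated by reflections" holds for all $(L,G)$ if and only if $1$ is the only root of unity in $k$.*

For example, let $G=\{\pm1\}^3\rtimes C_3$ act on $\mathbb Z^3$. This is not a reflection group. The group $C_3$ permutes the three free generators $x_i+x_i^{-1}$ of $\mathbb C[L]^W$. Diagonalizing this action gives
$$\mathbb C[L]^G=\mathbb C[z_0,\,z_1^3,\,z_1z_2,\,z_2^3].$$
To illustrate (b), let $G=S_5\times\{\pm1\}$. Its invariants on the weight lattice of $A_4$ form a semigroup algebra exactly when $\operatorname{char}k\ne2$. Its invariants on the root lattice never do.

### 1.2 The Cohen–Macaulay problem

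**Previous results.** The ring $k[M]^G$ is Cohen–Macaulay when $|G|$ is invertible in the field $k$, by theorems of Hochster and Hochster–Eagon (see [BH, Chapter 6]). It can fail to be so otherwise.

Lorenz [L3] proved that if $\mathbb Z[L]^G$ is Cohen–Macaulay, then each isotropy group $G_m$ is perfect modulo the subgroup generated by its bireflections. He asked whether each $G_m$ must in fact be generated by bireflections. He showed that abelian bireflection groups have Cohen–Macaulay invariants, but left sufficiency open even for subgroups of index two in reflection groups [L3, §3.5].

More is known for permutation groups. Garsia–Stanton [GS] and Reiner [Rn] gave a topological condition that is sufficient for the Cohen–Macaulay property. Using it and a theorem of Lange [La1], Blum-Smith and Marques [BM] proved Theorem 5 below for $M=\mathbb N^n$. Kemper [K] computed the depth in characteristic $p$ when $p^2\nmid|G|$. Campbell and Wehlau [CW] gave an algorithm that finds the bad primes of a given permutation group.

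**New results.** Let $G_v$ denote the stabilizer of $v\in V$, and let $H_c^*$ denote cohomology with compact supports. Define
$$\delta_k(G)=\min\{\,i: H^i_c(V/G_v;k)\neq0\text{ for some }v\in V\}.$$
Let $\mathbb S\subset V$ be the unit sphere. The image $\bar v$ of $v$ in $V/G$ has a neighbourhood homeomorphic to $V/G_v$, which is the open cone over $\mathbb S/G_v$. Hence
$$H^i_c(V/G_v;k)\cong\tilde H^{i-1}(\mathbb S/G_v;k)\cong H^i\big(V/G,\,(V/G)\setminus\{\bar v\};\,k\big).\tag{1}$$
By the *depth* of an affine algebra we mean the minimum of its depths at maximal ideals.

**Theorem 4.** *For every field $k$,*
$$\operatorname{depth}k[M]^G=\delta_k(G).$$
*In particular, $k[M]^G$ is Cohen–Macaulay if and only if $\tilde H^i(\mathbb S/G_v;k)=0$ for all $v\in V$ and all $i<n-1$.*

For example, let $C_4$ permute four variables cyclically. The proper isotropy groups have quotient $\mathbb R^4$, while $V/C_4\cong\mathbb R\times\operatorname{cone}(\mathbb{RP}^2)$. So the depth is $3$ in characteristic $2$, which recovers Bertin's classical example.

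**Theorem 5.** *The following are equivalent.*

1. *$\mathbb Z[M]^G$ is Cohen–Macaulay.*
2. *$k[M]^G$ is Cohen–Macaulay for every field $k$.*
3. *$G$ is generated by bireflections.*
4. *Every isotropy group $G_v$ is generated by bireflections.*

This answers both of the above questions from [L3] affirmatively.

Section 2 proves Theorems 1 and 2 and Corollary 3. Sections 3 and 4 are independent of it and prove Theorems 4 and 5. Lange's theorem is used only for Theorem 5.

## 2. Semigroup algebras

### 2.1 Dividing by the reflection subgroup

The isomorphism in the next lemma is the one from [L1] and [CGS]. We include the proof because we need its equivariance.

**Lemma 6.** *There is a $D$-equivariant ring isomorphism $\mathbb Z[M_+]\cong\mathbb Z[M]^W$. Hence $k[M]^G\cong k[M_+]^D$.*

*Proof.* Let $\beta_1,\dots,\beta_l\in L^*$ be the primitive inner normals of the walls of $V_+$. The simple reflections have the form $s_iv=v-\beta_i(v)\alpha_i$, and $\alpha_i\in L$ because $\beta_i(L)=\mathbb Z$. The $\alpha_i$ form a basis of $(V^W)^\perp$. Let $\varpi_1,\dots,\varpi_l$ be the basis of this space dual to the $\beta_i$. The group $D$ permutes the $\beta_i$ and the $\varpi_i$ in the same way.

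Write $m\in M_+$ as $m=m_0+\sum_i\beta_i(m)\varpi_i$ with $m_0\in V^W$, and set
$$E(m)=x^{m_0}\prod_{i=1}^l\Big(\sum_{\lambda\in W\varpi_i}x^\lambda\Big)^{\beta_i(m)}\in\mathbb Z[L\otimes\mathbb Q]^W.$$
Then $E(m+m')=E(m)E(m')$, and $E(dm)=dE(m)$ for $d\in D$.

For $w\in W$, the vector $\varpi_i-w\varpi_i$ is a nonnegative combination of the $\alpha_j$, since $\varpi_i\in V_+$. Its coefficients are integers, because each simple reflection preserves $\varpi_i+\sum_j\mathbb Z\alpha_j$. So all exponents in $E(m)$ lie in $L$, and $x^m$ has coefficient $1$.

A given linear function attains its maximum on all the orbits $W\varpi_i$ at points $w\varpi_i$ with one and the same $w$. Hence all exponents in $E(m)$ lie in $\operatorname{conv}(Wm)\subseteq C$.

It follows that $E(m)$ is the $W$-orbit sum of $x^m$ plus an integer combination of orbit sums of $x^{m'}$, where $m'\in M_+$ and $\operatorname{conv}(Wm')\subsetneq\operatorname{conv}(Wm)$. For each $m$ there are only finitely many such $m'$. The orbit sums indexed by $M_+$ form a basis of $\mathbb Z[M]^W$. By unitriangularity, so do the $E(m)$. ∎

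### 2.2 Sufficiency in Theorem 2

Assume (a) and (b′). We use an equivariant form of Cox's homogeneous coordinates.

Let $U=\ker\nu$. For $u\in U$ and $d\in D$ we have $du-u\in U\cap L^\circ=0$, so $D$ fixes $U$ pointwise. By averaging, choose a $D$-invariant homomorphism $\pi:L\to U\otimes\mathbb Q$ that is the identity on $U$. Put $U'=\pi(L)$. Then $(\pi,\nu)$ embeds $L$ equivariantly in $B=U'\oplus\mathbb Z^r$, and
$$M_+=L\cap(U'\oplus\mathbb N^r).$$
Thus the regular ring
$$P=k[U'\oplus\mathbb N^r]=k[U'][t_1,\dots,t_r]\tag{2}$$
is graded by $B/L$, and its degree-zero part is $P_0=k[M_+]$.

Since $\pi$ is $D$-invariant, $\pi(L^\circ)=0$. Condition (b′) therefore gives $0\oplus(\mathbb Z^r)^\circ\subseteq L$. So variables $t_i$ in the same $D$-orbit have the same degree. By (a), the span of each orbit of variables has a basis of $D$-eigenvectors.

We obtain $P=k[U'][z_1,\dots,z_r]$, where each $z_i$ is a homogeneous $D$-eigenvector. The monomials $x^uz^a$, with $u\in U'$ and $a\in\mathbb N^r$, form a basis of $P$ consisting of homogeneous eigenvectors. Those with degree zero and trivial character form a monoid, and they are a basis of $P_0^D=k[M_+]^D$. By Lemma 6, $k[M]^G$ is a semigroup algebra. ∎

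### 2.3 Necessity in Theorem 2

We use three known facts.

* **Direct summands** [Ho]. A regular ring containing a field is a direct summand, as a module, of each module-finite extension ring.
* **Purity** (Zariski–Nagata). A finite surjective morphism from a normal variety to a smooth variety is étale if it is étale in codimension one.
* **Covers of tori** (see [BS, Proposition 1.1]). Over an algebraically closed field, a connected étale Galois cover of a torus, of degree invertible in the field, is isomorphic to an isogeny of tori. Its Galois group is the kernel, acting by translations.

Suppose that $k[M_+]^D=k[M']$. This ring is a normal affine domain, so $M'$ is a normal affine monoid [L1, §1.2]. Let $L'$ be its group of fractions, and write its monomials as $y^m$. Let $\bar k$ be an algebraic closure of $k$, and put
$$A=\bar k[M_+],\qquad R=A^D=\bar k[M'],\qquad K=\operatorname{Frac}A.$$
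We will show that $A$ has a second monomial structure on which $D$ acts diagonally, and then compare the two structures.

**Step 1: $R\subseteq A$ is étale in codimension one.** It suffices to show that each height one prime $\mathfrak p$ of $A$ has trivial inertia group. Suppose that $d\in D$ satisfies $da\equiv a\pmod{\mathfrak p}$ for all $a\in A$.

If $\mathfrak p$ contains no $x^m$, then the height one prime $\mathfrak p\,\bar k[L]$ contains all the elements $x^{dm-m}-1$. These generate an ideal of height $\operatorname{rank}(d-1)$. If $\mathfrak p$ contains some $x^m$, then it is the prime of a facet $F$ of $C\cap V_+$. In that case $A/\mathfrak p=\bar k[F\cap L]$, so $d$ fixes $F$ pointwise.

In both cases $\operatorname{rank}(d-1)\le1$. Hence $d\in W\cap D=1$.

**Step 2: $|D|$ is invertible in $k$.** We use a trace argument as in [CST]. The construction (2), applied to $M'$ and the trivial group, exhibits $R$ as an $R$-module direct summand of a regular domain $P'$. The map $P'\to P'\otimes_RA$ is finite and surjective on spectra. So it is injective, and it splits by the direct summand theorem. The composite
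$$A\to P'\otimes_RA\to P'\to R$$
is $R$-linear and sends $1$ to $1$.

This composite has the form $a\mapsto\operatorname{Tr}(ca)$ for some $c\in K$, where $\operatorname{Tr}=\sum_{d\in D}d$. By Step 1 the trace pairing is perfect at every height one prime of $R$. Since $A$ is normal, it follows that $c\in A$. Now apply the $D$-invariant augmentation $\varepsilon:A\to\bar k$, $x^m\mapsto1$, to the equation $\operatorname{Tr}(c)=1$. This gives $|D|\,\varepsilon(c)=1$.

**Step 3: the second monomial structure.** Let $Y$ be the preimage in $\operatorname{Spec}A$ of the open torus $\operatorname{Spec}\bar k[L']\subseteq\operatorname{Spec}R$. By Step 1 and purity, $Y$ is a connected étale Galois cover of this torus, with group $D$. By Step 2 it is an isogeny.

Thus $Y=\operatorname{Spec}\bar k[L'']$ for a lattice $L''\supseteq L'$ of index $|D|$. Moreover $D=\operatorname{Hom}(L''/L',\bar k^\times)$, and this group acts by scaling the monomials $y^m$, $m\in L''$. In particular, $D$ is abelian. Since $A$ is the integral closure of $R$ in $K$,
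$$A=\bigoplus_{m\in L''\cap\,\mathbb R_{\ge0}M'}\bar k\,y^m.$$
So $\operatorname{Spec}A$ is a toric variety with torus $Y$, and $D$ acts through this torus.

**Step 4: condition (a).** Let $\sigma\in\operatorname{Aut}(\bar k/k)$. It acts on $A=\bar k\otimes_kk[M_+]$ through the first factor, and hence on $K$. This action commutes with $D$ and fixes $y^m$ for every $m\in L'$.

Each character $\chi:D\to\bar k^\times$ is the character of an eigenvector $y^m$ with $m\in L''$. Since $\sigma$ fixes $(y^m)^{|D|}$, the element $\sigma(y^m)$ is a scalar multiple of $y^m$. On the other hand, $\sigma(y^m)$ has character $\sigma\circ\chi$. Therefore $\sigma\circ\chi=\chi$.

The values of $\chi$ are separable over $k$, so they lie in $k$. By Step 2, some $\chi$ takes a value whose order is the exponent of $D$. This proves (a).

**Step 5: condition (b′).** Let $\mathcal K=K^\times/\bar k^\times$, and let $\operatorname{Div}$ be the group of Weil divisors of $A$. We claim that
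$$\operatorname{div}:\mathcal K^\circ\longrightarrow\operatorname{Div}^\circ\quad\text{is bijective.}\tag{3}$$

An element of the kernel is the class of a unit of $A$, hence the class of some $y^m$. This class is fixed by $D$. As it lies in $\mathcal K^\circ$, we get $|D|m=0$, so $m=0$.

Since $\operatorname{Div}$ is a permutation module, $\operatorname{Div}^\circ$ is generated by the divisors $dZ-Z$. The ring $\bar k[L'']$ is factorial, so we can write $Z=Z_0+\operatorname{div}(h)$ with $Z_0$ supported outside $Y$. The torus $Y$ preserves each of its boundary divisors, so $dZ_0=Z_0$. Thus $dZ-Z=\operatorname{div}(d(h)/h)$, and $d(h)/h$ has norm $1$. This proves (3).

Statement (3) does not refer to any monomial structure, so we may read it in the original one. Embed $L$ in $\mathcal K$ by $m\mapsto x^m$. Embed $\mathbb Z^r$ in $\operatorname{Div}$ using the divisors of the facets of $C\cap V_+$. Both embeddings are $D$-equivariant, and $\operatorname{div}$ restricts to $\nu$. A rational function whose divisor lies in $\mathbb Z^r$ is a unit of $\bar k[L]$, so its class lies in $L$. Hence (3) restricts to a bijection $L^\circ\to(\mathbb Z^r)^\circ$.

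This completes the proof of Theorem 2. ∎

### 2.4 Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1.* Let $C=V$. We must show that (b′) is equivalent to (b).

The $\nu_i$ are now the linearly independent forms $\beta_i$ of Lemma 6. We have $(1-s_i)L^*\subseteq\ker(1+s_i)=\mathbb Z\beta_i$. So $\bigoplus_i\mathbb Z\beta_i$ is $W$-stable, and $W$ acts trivially on the quotient of $L^*$ by it. Every reflection is $W$-conjugate to some $s_i$, so $Q^\vee=\bigoplus_i\mathbb Z\beta_i$.

For a $D$-lattice $X$, the sublattice $X^\circ$ is saturated and has annihilator $(X^*)^D$. Hence the dual of $\nu:L^\circ\to(\mathbb Z^r)^\circ$ is the natural injection
$$Q^\vee/(Q^\vee)^D\longrightarrow L^*/(L^*)^D.$$
So (b′) holds if and only if $(L^*)^D$ maps onto $L^*/Q^\vee$.

Since $Q^\vee$ is a permutation lattice for $D$, we have $H^1(D,Q^\vee)=0$. The image of $(L^*)^D$ is therefore $(L^*/Q^\vee)^D=(L^*/Q^\vee)^G$. This proves the equivalence. ∎

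*Proof of Corollary 3.* If $\mathbb Z[M]^G$ is a semigroup algebra, then so is $\mathbb F_2[M]^G$, and (a) forces $G=W$. The converse is Lemma 6.

Likewise, (a) forces $G=W$ if $1$ is the only root of unity in $k$. Otherwise $k^\times$ contains an element of some prime order $\ell$. Let $L=\mathbb Z^{2\ell}$ and $G=\{\pm1\}^{2\ell}\rtimes\langle c\rangle$, where $c$ is a product of two disjoint $\ell$-cycles. An element outside $\{\pm1\}^{2\ell}$ has a fixed space of dimension at most $2$, so it is not a reflection. Thus $W=\{\pm1\}^{2\ell}\ne G$ and $Q^\vee=L^*$. By Theorem 1, $k[L]^G$ is a semigroup algebra. ∎

## 3. The depth formula

For a finitely generated module $F$ over an affine $k$-algebra, put
$$\operatorname{depth}F=\inf\{i:H^i_{\mathfrak m}(F)\ne0\text{ for some maximal ideal }\mathfrak m\}.$$
This number is unchanged by restriction of scalars along a finite ring map. It does not decrease on passing to a direct summand. Over a polynomial ring in $n$ variables it equals $n-\operatorname{pd}F$, by the Auslander–Buchsbaum formula.

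We will twice use the following observation. Suppose that a finite group acts on a cell complex, and that the stabilizer of each cell fixes that cell pointwise. Then the invariant cellular cochains are exactly the cellular cochains of the quotient. This holds in every characteristic.

### 3.1 The upper bound

The idea is to compute $H_c^*(V/G;k)$ by a complex of $k[L]^G$-modules, each of depth at least that of $k[L]^G$.

Put $R=k[L]^G$. For $X\subseteq L\otimes\mathbb Q$, let $k[X]$ be the span of the monomials $x^u$ with $u\in X$. The next lemma uses the same splitting as [L3, §3.4].

**Lemma 7.** *Let $X\subseteq L\otimes\mathbb Q$ be a $G$-stable finite union of cosets of $L$. Then $k[X]^G$ is a finitely generated $R$-module, and $\operatorname{depth}k[X]^G\ge\operatorname{depth}R$.*

*Proof.* Choose $N$ with $X\subseteq\frac1NL$. The ring $R'=k[\frac1NL]^G$ is finite over $R$. It is also isomorphic to $R$ as a $k$-algebra, by rescaling exponents. So its depth as an $R$-module is $\operatorname{depth}R$. Finally, $R'=k[X]^G\oplus k[\frac1NL\setminus X]^G$ as $R$-modules. ∎

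**Lemma 8.** *For every $v\in V$ we have $\operatorname{depth}k[L]^{G_v}\ge\operatorname{depth}R$.*

*Proof.* Put $H=G_v$. A general rational point $u$ of $V^H$ has stabilizer $H$. Scale $u$ to be so small that $gu-u\in L$ implies $gu=u$. Then $X=Gu+L$ is the disjoint union of the cosets $gu+L$, for $g\in G/H$. Hence
$$k[X]^G\cong k[u+L]^H\cong k[L]^H$$
as $R$-modules, and Lemma 7 applies. ∎

**Proposition 9.** *We have $H^i_c(V/G;k)=0$ for all $i<\operatorname{depth}R$.*

*Proof.* The Voronoi decomposition of $V$ with respect to $L$ consists of rational polytopes and is invariant under $L\rtimes G$. Take its barycentric subdivision. Order the vertices of each simplex by the dimensions of the corresponding Voronoi faces. The group $L\rtimes G$ preserves these orderings.

Let $X_j\subset L\otimes\mathbb Q$ be the set of barycentres of the $j$-simplices. It is a $G$-stable finite union of cosets of $L$. The complex of finitely supported simplicial cochains is
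$$0\to k[X_0]\to k[X_1]\to\dots\to k[X_n]\to0.$$
Its differential commutes with $L\rtimes G$, so it is $k[L]$-linear and $G$-equivariant. Therefore the modules $F^j=k[X_j]^G$ form a complex of $R$-modules.

This is the complex of finitely supported cellular cochains of $V/G$. Hence $H^j(F^\bullet)=H_c^j(V/G;k)$. By (1) this space is finite-dimensional, so it is an $R$-module of finite length.

We finish with the argument of the Peskine–Szpiro acyclicity lemma. Let $\mathfrak m$ be a maximal ideal of $R$. Since the cohomology of $F^\bullet$ has finite length, its local hypercohomology is
$$\mathbb H^i_{\mathfrak m}(F^\bullet)=H^i(F^\bullet)_{\mathfrak m}.$$
There is also a spectral sequence $H^a_{\mathfrak m}(F^b)\Rightarrow\mathbb H^{a+b}_{\mathfrak m}(F^\bullet)$. Its terms vanish for $b<0$, and by Lemma 7 they vanish for $a<\operatorname{depth}R$. So $H^i(F^\bullet)_{\mathfrak m}=0$ for all $i<\operatorname{depth}R$ and all $\mathfrak m$. ∎

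Apply Proposition 9 to each group $G_v$ and use Lemma 8. This gives $\operatorname{depth}k[L]^G\le\delta_k(G)$.

Now let $u\in L$ be a $G$-fixed interior point of $C$, for instance the sum of an orbit of interior lattice points. Then $k[L]^G=k[M]^G[x^{-u}]$. The local rings of $k[L]^G$ at maximal ideals are therefore among those of $k[M]^G$. Hence
$$\operatorname{depth}k[M]^G\le\operatorname{depth}k[L]^G\le\delta_k(G).\tag{4}$$

### 3.2 The lower bound

We degenerate $k[M]$ to the face ring of a fan, as [GS] and [Rn] do for permutation groups. We then compute local cohomology in the manner of Hochster's formula.

**The fan.** Choose a $G$-stable rational polytope with $0$ in its interior, and restrict its gauge function to $C$. The maximal domains of linearity and their faces form a $G$-stable fan $\Sigma_0$ of pointed cones, with support $C$.

Let $\Sigma$ be the barycentric subdivision of $\Sigma_0$. As the barycentre of a cone we use the sum of its primitive ray generators. Give each ray of $\Sigma$ a *colour* in $\{1,\dots,n\}$, namely the dimension of the corresponding cone of $\Sigma_0$. The fan $\Sigma$ is simplicial and $G$-stable. The action preserves colours, and the rays of any one cone have distinct colours. So the stabilizer $G_\tau$ of a cone $\tau\in\Sigma$ fixes $\tau$ pointwise. It equals $G_v$ for any $v$ in the relative interior of $\tau$.

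There is a $G$-invariant function $\varphi:C\to\mathbb R$ that is linear on each cone of $\Sigma$, positive away from $0$, integral on $M$, and strictly convex in the following sense:
$$\varphi(m+m')\le\varphi(m)+\varphi(m'),\ \text{ with equality iff $m,m'$ lie in a common cone of $\Sigma$.}\tag{5}$$
Indeed, the gauge function is strictly convex for $\Sigma_0$, and $\Sigma$ arises from $\Sigma_0$ by successive star subdivisions. At each step, subtract a small positive rational multiple of the piecewise linear function that is $1$ at the new vector and $0$ on the old rays. The result is still positive away from $0$ and is strictly convex for the new fan (cf. [CLS, §11.1]). At the end, sum the $G$-translates and clear denominators.

Choose an integer $N>0$ such that each ray $\rho$ of $\Sigma$ contains a lattice point $v_\rho$ with $\varphi(v_\rho)=N$. The group $G$ permutes these points.

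**The degeneration.** Filter $k[M]$ by the spans of $\{x^m:\varphi(m)\le j\}$. By (5), the associated graded ring $S$ has a basis $\{[m]:m\in M\}$ with
$$[m][m']=\begin{cases}[m+m']&\text{if $m,m'$ lie in a common cone of $\Sigma$,}\\0&\text{otherwise.}\end{cases}$$
The orbit-sum bases show that $\operatorname{gr}(k[M]^G)=S^G$.

Let $P=k[t_1,\dots,t_n]$ with $\deg t_i=N$. Let $t_i$ act on $k[M]^G$ as multiplication by $\sum_\rho x^{v_\rho}$, where $\rho$ runs over the rays of colour $i$. Then $t_i$ acts on $S^G$ as multiplication by $\theta_i=\sum_\rho[v_\rho]$.

The ring $S$ has a $G$-invariant $\mathbb Q^n$-grading. To define it, write $m\in M$ as $\sum_i b_iv_{\sigma,i}$, where $\sigma$ is the smallest cone containing $m$ and $v_{\sigma,i}$ is its chosen generator of colour $i$. Put $b_i=0$ for the colours missing from $\sigma$, and set $\deg[m]=b$. Then $\theta_i$ has degree $e_i$, the $i$th unit vector.

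For $b\in\mathbb Q^n_{\ge0}$, a basis of $S_b$ is indexed by the cones $\sigma$ with colour set $\{i:b_i>0\}$ that satisfy $\sum_i b_iv_{\sigma,i}\in L$. In these bases, the map $\theta_i:S_b\to S_{b+e_i}$ is as follows.

* **(i)** If $b_i>0$, it sends $\sigma$ to $\sigma$ and is bijective.
* **(ii)** If $b_i=0$, it sends $\sigma$ to the sum of the cones obtained from $\sigma$ by adding a ray of colour $i$.

By (i), $S$ is generated over $P$ by the finitely many $[m]$ whose degree has all $b_i\le1$. So the submodule $S^G$ is also finite over $P$.

A graded free resolution of the associated graded module lifts to a free resolution of the filtered module, with the same ranks. Hence $k[M]^G$ is finite over $P$, and $\operatorname{pd}_Pk[M]^G\le\operatorname{pd}_PS^G$. It follows that
$$\operatorname{depth}k[M]^G\ \ge\ n-\operatorname{pd}_PS^G\ =\ \min\{j:H^j_{(t_1,\dots,t_n)}(S^G)\neq0\}.\tag{6}$$

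**The local cohomology.** For $J\subseteq\{1,\dots,n\}$, put $\theta_J=\prod_{i\in J}\theta_i$. Localization at invariant elements commutes with taking invariants. So the local cohomology in (6) is the cohomology of $(\check C^\bullet)^G$, where
$$\check C^j=\bigoplus_{|J|=j}S[\theta_J^{-1}]$$
is the Čech complex. Fix a degree $a\in\mathbb Q^n$. By (i), we have $S[\theta_J^{-1}]_a\cong S_{a+q\sum_{i\in J}e_i}$ for all large $q$.

Suppose first that some $a_i$ is positive. By (i), the map $S[\theta_J^{-1}]_a\to S[\theta_{J\cup\{i\}}^{-1}]_a$ is an equivariant bijection for every $J$ not containing $i$. Thus $(\check C^\bullet_a)^G$ is, up to a shift, the mapping cone of an isomorphism. It is therefore acyclic.

Now suppose that all $a_i\le0$, and let $I=\{i:a_i<0\}$. Then $S[\theta_J^{-1}]_a=0$ unless $J\supseteq I$. For $J\supseteq I$, it has a basis indexed by the cones $\sigma$ of colour set $J$ whose face $\tau$ of colour set $I$ satisfies
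$$\sum_{i\in I}a_iv_{\tau,i}\in L.\tag{7}$$
By (ii), we obtain $\check C_a^\bullet=\bigoplus_\tau K_\tau^\bullet$, where $\tau$ runs over the cones of colour set $I$ that satisfy (7). Here $K_\tau^j$ has as a basis the $j$-dimensional cones containing $\tau$. The differential is the cellular coboundary, with each cone oriented by the order of its colours. Consequently $(\check C^\bullet_a)^G$ is a direct sum of complexes $(K_\tau^\bullet)^{G_\tau}$.

The cone $C_\tau=C+\mathbb R\tau$ is the disjoint union of the relative interiors of the cones $\sigma+\mathbb R\tau$, for $\sigma\supseteq\tau$. Each of these is an open cell of dimension $\dim\sigma$. Together with a point at infinity, they form a cell decomposition of the one-point compactification of $C_\tau$. Therefore
$$H^j\big((K_\tau^\bullet)^{G_\tau}\big)=H^j_c(C_\tau/G_\tau;k).$$

If $C_\tau=V$, this group vanishes for $j<\delta_k(G)$, by the definition of $\delta_k(G)$.

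If $C_\tau\ne V$, choose a $G_\tau$-fixed interior point $u$ of $C_\tau$. The map $(z,t)\mapsto z+tu$ is an equivariant homeomorphism $\partial C_\tau\times[0,\infty)\to C_\tau$. So $C_\tau/G_\tau$ is a product with $[0,\infty)$, and all its compactly supported cohomology vanishes.

Thus the right side of (6) is at least $\delta_k(G)$. Together with (4), this gives $\operatorname{depth}k[M]^G=\delta_k(G)$.

Finally, $k[M]^G$ is an affine domain of dimension $n$, so it is Cohen–Macaulay exactly when its depth is $n$. The last assertion of Theorem 4 now follows from (1). ∎

## 4. Proof of Theorem 5

We use two results from topology.

* **Lange** [La1]. Let $H\le\mathrm O(n)$ be a finite group generated by elements whose fixed spaces have codimension at most $2$. Then $\mathbb R^n/H$ is homeomorphic to $\mathbb R^n$ or to a closed half-space. Correspondingly, $S^{n-1}/H$ is homeomorphic to a sphere or to a closed ball.
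* **Sjerve** [Sj]. Suppose that a closed $d$-manifold, $d\ge3$, is an integral homology sphere and is covered by $S^d$. Then either its fundamental group is trivial, or $d=3$ and its fundamental group is $\mathrm{SL}_2(\mathbb F_5)$.

The exceptional case of Sjerve's theorem cannot arise from a lattice.

**Lemma 10.** *No finite subgroup of $\mathrm{GL}_4(\mathbb Z)$ has $\mathrm{SL}_2(\mathbb F_5)$ as a quotient.*

*Proof.* Suppose that one does, and let $H$ be the last term of its derived series. Then $H$ is perfect and still maps onto the perfect group $\mathrm{SL}_2(\mathbb F_5)$. By Minkowski's lemma $H$ embeds in $\mathrm{GL}_4(\mathbb F_3)$, so $25\nmid|H|$.

Being perfect, $H$ lies in $\mathrm{SO}(4)$ for an invariant inner product. Consider its image in $\mathrm{SO}(4)/\{\pm1\}\cong\mathrm{SO}(3)\times\mathrm{SO}(3)$. Each projection of this image is a finite perfect subgroup of $\mathrm{SO}(3)$, hence is $1$ or $A_5$. By Goursat's lemma, the image is isomorphic to $1$, $A_5$ or $A_5\times A_5$. The last is impossible since $25\nmid|H|$. So $|H|\le120$, and therefore $H\cong\mathrm{SL}_2(\mathbb F_5)$.

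The irreducible complex representations of this group that are nontrivial on its centre have degrees $2,2,4,6$. All of them are quaternionic, so each has even multiplicity in a real representation. The complexification of our faithful representation is thus twice one of the two-dimensional ones. An element of order $5$ then has trace $-1\pm\sqrt5$, which is not an integer. ∎

*Proof of Theorem 5.* We show that statement 4 implies 3, 3 implies 2, 2 implies 1, and 1 implies 4.

Statement 4 implies statement 3, by taking $v=0$.

If statement 3 holds, then by Lange's theorem $V/G$ is an $n$-manifold, possibly with boundary. By (1), $\delta_k(G)=n$ for every field $k$. Theorem 4 now gives statement 2.

Every maximal ideal of the finitely generated ring $\mathbb Z[M]^G$ contains a prime number $p$. This prime is a nonzerodivisor, and the quotient by it is $\mathbb F_p[M]^G$. So statement 1 holds if and only if $\mathbb F_p[M]^G$ is Cohen–Macaulay for every $p$. In particular, statement 2 implies statement 1. By Theorem 4, statement 1 implies
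$$\delta_{\mathbb F_p}(G)=n\quad\text{for all primes }p.\tag{8}$$

It remains to deduce statement 4 from (8). For small $\epsilon>0$ we have $(G_v)_w=G_{v+\epsilon w}$, so (8) passes to every isotropy group. It therefore suffices to show that (8) forces $G$ to be generated by bireflections. We argue by induction on $|G|$, following the scheme of [La2].

Condition (8) is preserved when we replace $V$ by the rational subspace $(V^G)^\perp$, because splitting off $V^G$ only shifts degrees by $\dim V^G$. So we may assume that $V^G=0$. We may also assume that $n\ge3$, since otherwise every element is a bireflection.

Let $H\trianglelefteq G$ be the subgroup generated by all bireflections. For $v\ne0$, the group $G_v$ is a proper subgroup of $G$, so $G_v\subseteq H$ by induction. Hence $\Pi=G/H$ acts freely on $\mathbb S/H$.

By Lange's theorem, $\mathbb S/H$ is a ball or a sphere. If it is a ball, then $\Pi=1$ by Brouwer's fixed point theorem.

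Suppose that it is a sphere. Then $\mathbb S/G$ is a closed $(n-1)$-manifold, covered by a sphere, with fundamental group $\Pi$. By (8) and (1), we have $\tilde H^i(\mathbb S/G;\mathbb F_p)=0$ for all $i<n-1$ and all $p$. The universal coefficient theorem gives $\tilde H_i(\mathbb S/G;\mathbb Z)=0$ for $i<n-1$. In particular $H_1$ vanishes, so $\mathbb S/G$ is orientable. It is thus an integral homology sphere.

If $n=3$, it is the $2$-sphere, and $\Pi=1$. If $n\ge4$, Sjerve's theorem leaves only $\Pi=1$, or $n=4$ and $\Pi\cong\mathrm{SL}_2(\mathbb F_5)$. Lemma 10 excludes the second possibility. Hence $G=H$. ∎
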